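\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bM}{{\bf M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\un}{{\bf 1}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\noi}{\noindent}
\newcommand{\cqfd}{\hfill $\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

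\begin{document}

\title{{\bf THE PACKING MEASURE OF THE RANGE OF SUPERDIFFUSIONS}.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the packing measure of the total range of a superdiffusion with branching mechanism $k(x)u^\gamma$, $1<\gamma\le 2$, whose diffusion matrix $Q(x)$ is continuous and possibly degenerate. The gauge function is $g(r)=r^D(\log\log 1/r)^{1-D}$, with $D=2\gamma/(\gamma-1)$. Where the rank of $Q$ exceeds $D$, the total occupation measure has an explicit density with respect to the $g$-packing measure on the range, and this density involves $Q$ only through its largest eigenvalue. The rest of the range has zero $g$-packing measure if the coefficients are H\"older continuous, and an example shows that continuity does not suffice for this. For Super-Brownian motion, the unknown constant in Duquesne's theorem equals $27/8$ in every dimension $d\ge5$.
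\end{abstract}

\section{Introduction}

This paper determines how the packing measure of the range of a super-process depends on the spatial motion and on the branching rate. For Super-Brownian motion with branching mechanism $2\beta u^2$, the exact Hausdorff gauge function of the range was found by Dawson, Iscoe and Perkins \cite{DIP} when $d\ge5$ and by Le Gall \cite{LGRange} when $d=4$. The support at a fixed time has no exact packing function when $d\ge 3$, by a result of Le Gall, Perkins and Taylor \cite{LPT}. For the range, Duquesne \cite{Duq09} proved that, when $d\ge5$, the total occupation measure is $\beta\kappa_d$ times the packing measure with gauge $r^4(\log\log1/r)^{-3}$. His constant comes from a zero-one law, and he shows that $2^{-10}\le\kappa_d\le 27/2$. Duhalde and Duquesne \cite{DD} extended this theorem to a large class of branching mechanisms, again with an unspecified constant.

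In \cite{Duq09} and \cite{DD}, the motion is a standard Brownian motion and the branching is homogeneous. Here the motion is a general diffusion and the branching rate depends on the position. We assume neither ellipticity, nor reversibility, nor the existence of a transition density.

\medskip

We now describe the model and the results. Let $d\ge1$ and let
$$\cL=\frac12\sum_{i,j=1}^dQ_{ij}(x)\,\partial_i\partial_j+\sum_{i=1}^db_i(x)\,\partial_i\,,$$
where $Q$ is a bounded continuous field of symmetric nonnegative matrices and $b$ is bounded and Borel. The spatial motion $(\xi_t,t\ge0;\bP_x,x\in\bR^d)$ is any Borel right Markov process with continuous paths that solves the martingale problem for $\cL$. Such a process exists, for example, if $Q$ is positive definite, or if $Q^{1/2}$ and $b$ are Lipschitz (see \cite{SV}). We fix $\gamma\in(1,2]$ and a continuous function $k$ with $0<\inf k\le\sup k<\infty$. These assumptions hold throughout the paper.

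The superdiffusion $(Z_t,t\ge0;\bP_\mu)$ is the c\`adl\`ag Markov process on the space $M_f(\bR^d)$ of finite measures such that $\bE_\mu[\exp(-\langle Z_t,f\rangle)]=\exp(-\langle\mu,u_t\rangle)$ for bounded Borel $f\ge0$, where $u$ is the nonnegative solution of
$$u_t(x)+\bE_x\Big[\int_0^tk(\xi_s)\,u_{t-s}(\xi_s)^\gamma\,ds\Big]=\bE_x[f(\xi_t)]\,.$$
See \cite{Dyn,Li} for its construction. Its total range and its total occupation measure are
$${\bf R}=\bigcup_{\eps>0}\overline{\bigcup_{t\ge\eps}\supp Z_t}\qquad{\rm and}\qquad\bM=\int_0^\infty Z_t\,dt\,.$$
We set
\begin{equation}\label{gauge}
D=\frac{2\gamma}{\gamma-1}\,,\qquad g(r)=\frac{r^D}{(\log\log1/r)^{D-1}}\,,\qquad c_\gamma=(2\gamma)^{D/2}\,\frac{(D-1)^{D-1}}{D^D}\,.
\end{equation}
The $g$-packing measure $\cP_g$ is normalised as in \cite{Duq09} (see Section \ref{packsec}). Finally, $\Lambda(x)$ is the largest eigenvalue of $Q(x)$, and $G$ is the open set
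$$G=\{x\in\bR^d:\ {\rm rank}\,Q(x)>D\}\,.$$

\begin{theorem}\label{main}
Let $\mu\in M_f(\bR^d)$. The following holds $\bP_\mu$-a.s.
\begin{itemize}
\item[(i)] For any Borel set $A\subset G$,
$$\bM(A)=c_\gamma\int_{A\cap{\bf R}}k(x)^{\frac1{\gamma-1}}\,\Lambda(x)^{-D/2}\;\cP_g(dx)\,.$$
\item[(ii)] If $Q$ and $k$ are H\"older continuous, then $\cP_g({\bf R}\setminus G)=0$.
\end{itemize}
\end{theorem}

For the mechanism $2\beta(x)u^2$ we have $D=4$ and $c_2=27/16$. With H\"older continuous $Q$ and $\beta$, the theorem then reads, in every dimension,
$$\un_{\bf R}(x)\,\cP_g(dx)=\frac8{27}\,\frac{\Lambda(x)^2}{\beta(x)}\,\un_{\{{\rm rank}\,Q(x)\ge5\}}\,\bM(dx)\,.$$
The case $Q={\rm Id}$, $b=0$, $\beta$ constant is Duquesne's theorem, and it gives
$$\kappa_d=27/8\qquad\mbox{for all }d\ge5\,.$$
By the corresponding statement of \cite{Duq09} for Integrated Super-Brownian Excursion, the range of ISE therefore has $g$-packing measure $8/27$ when $d\ge5$. Through an isometric embedding, the theorem also covers Brownian motion on a compact Riemannian manifold: then $\Lambda=1$ on the manifold and the rank is its dimension.

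It is natural to ask whether (ii), like (i), only requires continuity. The answer is no.

\begin{proposition}\label{counter}
Let $d=5$, $\gamma=2$, $k=1$ and $b=0$. There is a diffusion with bounded continuous $Q$ such that $\bP_{\delta_0}(\cP_g({\bf R}\setminus G)>0)>0$.
\end{proposition}

We do not treat non-stable branching mechanisms, nor do we look for other gauge functions adapted to ${\bf R}\setminus G$.

\medskip

A time change reduces Theorem \ref{main} to the case $k=1$, which we study by means of the L\'evy snake with mechanism $u^\gamma$ and spatial motion $\xi$. Let $\bbN_x$ be its excursion measure and let $(\hW_t,t\in[0,\sigma])$ be its endpoint process. We write
$$\cR=\hW([0,\sigma])\qquad{\rm and}\qquad\langle\cM,f\rangle=\int_0^\sigma f(\hW_t)\,dt\,.$$

\begin{theorem}\label{density}
Let $x\in\bR^d$. Then $\bbN_x$-a.e., for $\cM$-almost all $y$,
$$\liminf_{r\to0+}\frac{\cM(B(y,r))}{g(r)}\ \ge\ c_\gamma\,\Lambda(y)^{-D/2}\,,\qquad\mbox{with equality if }y\in G\,.$$
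\end{theorem}

\begin{theorem}\label{snake}
Let $x\in\bR^d$. The following holds $\bbN_x$-a.e.
\begin{itemize}
\item[(i)] For any Borel set $A\subset G$, we have $\cP_g(A\cap\cR)=c_\gamma^{-1}\int_A\Lambda^{D/2}\,d\cM$.
\item[(ii)] If $Q$ is H\"older continuous, then $\cP_g(\cR\setminus G)=0$.
\end{itemize}
\end{theorem}

The general plan, which goes from a Palm formula to a lower density and then to the packing measure, is that of \cite{Duq09}. The constant arises from a Legendre transform, as in the lower envelope of a subordinator (Fristedt and Pruitt \cite{FP}, Jain and Pruitt \cite{JP}); the analogous lower density for stable trees is computed in \cite{Duq12}. The arguments of \cite{Duq09} that rest on the symmetries of Brownian motion have to be replaced. We produce balls of small mass by finding holes in the range and forcing the ancestral line into them. We control exceptional points by a maximal function. Where the rank is small, we use the fact that short pieces of the range are almost flat.

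\medskip

Section \ref{packsec} contains two comparison lemmas for packing measures, Section \ref{snakesec} the facts about the snake that we use, and Section \ref{estsec} the estimates. Theorems \ref{density} and \ref{snake} are proved in Section \ref{proofsec}, Theorem \ref{main} in Section \ref{mainsec}, and Proposition \ref{counter} in Section \ref{countersec}.

\section{Notation, definitions and preliminary results.}

The open Euclidean ball is denoted by $B(x,r)$. We set
$$\phi(r)=\log\log1/r\,,\qquad\nu=D-2=\frac2{\gamma-1}\,,\qquad\Sigma=Q^{1/2},\qquad\Lambda_*=1+\sup\Lambda\,.$$
The letters $c$ and $C$ stand for positive finite constants whose values may change from line to line.

\subsection{Packing measures.}\label{packsec}

A $\delta$-packing of $A\subset\bR^d$ is a finite family of disjoint closed balls with centers in $A$ and radii $r_i\le\delta$. Let $\cP_g^{(\delta)}(A)$ be the supremum of $\sum g(r_i)$ over such families. Following Taylor and Tricot \cite{TT}, with radii in place of diameters, we set
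$$\cP^*_g(A)=\lim_{\delta\to0+}\cP_g^{(\delta)}(A)\qquad{\rm and}\qquad\cP_g(A)=\inf\Big\{\sum_n\cP_g^*(A_n)\,;\ A\subset\bigcup_nA_n\Big\}\,.$$
Then $\cP_g$ is a Borel measure without atoms, and $\cP_g\le\cP_g^*$. The function $g$ is continuous, increasing and regularly varying with index $D$. Differentiating $\log g$ shows that
\begin{equation}\label{doubling}
g(s)\ge(s/r)^{2D}g(r)\,,\qquad0<s\le r\le e^{-3}.
\end{equation}
For $\mu\in M_f(\bR^d)$ we introduce the lower density and a maximal function:
$$\Theta_\mu(y)=\liminf_{r\to0+}\frac{\mu(B(y,r))}{g(r)}\qquad{\rm and}\qquad F_\mu(y)=\sup_{r\le e^{-3}}\frac{g(r)}{\mu(B(y,r))}\,.$$
Closed balls give the same $\Theta_\mu$. The first lemma is classical (see Edgar \cite{Edg}).

\begin{lemma}\label{vitali}
Let $\kappa\in(0,\infty)$. If $\Theta_\mu\le\kappa$ on a Borel set $A$, then $\mu(A)\le\kappa\,\cP_g(A)$.
\end{lemma}

\noi{\bf Proof:} let $A'\subset A$, $\kappa'>\kappa$ and $\delta>0$. By the Vitali theorem for Radon measures (\cite{Mat}, Theorem 2.8), $\mu$-almost all of $A'$ is covered by disjoint closed balls with centers in $A'$, radii $r_i\le\delta$ and masses at most $\kappa'g(r_i)$. So the outer $\mu$-measure of $A'$ is at most $\kappa\cP_g^*(A')$. It remains to sum over a countable cover of $A$. \cqfd

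The usual converse requires a bound on $\Theta_\mu$ at every point. The next lemma only requires it almost everywhere. Its proof uses the familiar device of passing to a smaller scale at which the measure is doubling.

\begin{lemma}\label{maximal}
Let $A$ be compact and let $\kappa\in(0,\infty)$. Assume that
\begin{itemize}
\item[(a)] $r^{-4D}\mu(B(x,r))\to\infty$ as $r\to0$, for every $x\in A$;
\item[(b)] $F_\mu^2$ is $\mu$-integrable on a neighbourhood of $A$;
\item[(c)] $\Theta_\mu\ge\kappa$ at $\mu$-almost every point of $A$.
\end{itemize}
Then $\kappa\,\cP_g^*(A)\le\mu(A)$.
\end{lemma}

\noi{\bf Proof:} we may assume that $\kappa=1$. Fix $\theta\in(0,1)$ and $\delta\le e^{-3}$, and set $F^\delta(y)=\sup_{r\le\delta}g(r)/\mu(B(y,r))$. Suppose that $x\in A$ and $r\le\delta$ satisfy
\begin{equation}\label{thin}
\mu(B(x,r))\le\theta^{4D}g(r)\,.
\end{equation}
By (a), there is a radius $s\in\{(1-\theta)^jr\,;\,j\ge0\}$ that minimises $s^{-4D}\mu(B(x,s))$. Put $m=\mu(B(x,s))>0$. Minimality and (\ref{doubling}) give
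$$\mu(B(x,(1-\theta)s))\ge(1-\theta)^{4D}m\qquad{\rm and}\qquad m\le(s/r)^{4D}\theta^{4D}g(r)\le\theta^{4D}(s/r)^{2D}g(s)\,.$$
If $y\in B(x,(1-\theta)s)$, then $B(y,\theta s)\subset B(x,s)$, so that
$$F^\delta(y)\ge\theta^{2D}g(s)/m\ge\theta^{-2D}(r/s)^{2D}.$$
Multiplying these two lower bounds gives $F^\delta(y)^2\ge g(r)/m$. Hence (\ref{thin}) implies
$$g(r)\le(1-\theta)^{-4D}\int_{B(x,r)}(F^\delta)^2\,\un_{\{F^\delta\ge\theta^{-2D}\}}\,d\mu\,.$$
Let $A^\delta$ be the $\delta$-neighbourhood of $A$. We split a packing according to whether (\ref{thin}) holds or not, and we obtain
$$\cP_g^{(\delta)}(A)\le\theta^{-4D}\mu(A^\delta)+(1-\theta)^{-4D}\int_{A^\delta}(F^\delta)^2\,\un_{\{F^\delta\ge\theta^{-2D}\}}\,d\mu\,.$$
As $\delta\to0$, $A^\delta$ decreases to $A$ and $F^\delta$ decreases to $1/\Theta_\mu$. By (b), (c) and dominated convergence, the integral tends to $0$. We finally let $\theta\to1$. \cqfd

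\subsection{The L\'evy Snake.}\label{snakesec}

On an enlarged probability space there is a $d$-dimensional Brownian motion $Y$ such that
\begin{equation}\label{sde}
\xi_t=\xi_0+\int_0^t\Sigma(\xi_s)\,dY_s+\int_0^tb(\xi_s)\,ds\,.
\end{equation}

\noi$\bullet$ {\it Height process and snake.} Our reference is Duquesne and Le Gall \cite{DLG}, Chapters 1 and 4. Let $H$ be the height process associated with $u^\gamma$. It is continuous and nonnegative; for $\gamma=2$ it is a multiple of reflecting Brownian motion. Its excursion measure $N$ and the duration $\sigma$ of an excursion satisfy $N(1-e^{-\lambda\sigma})=\lambda^{1/\gamma}$ and $N(\sup H>a)<\infty$ for $a>0$. For $s\le t$, put $m(s,t)=\inf_{[s,t]}H$ and $d_H(s,t)=H_s+H_t-2m(s,t)$. By Lemma 1.4.6 of \cite{DLG},
\begin{equation}\label{momH}
\bbE[d_H(s,t)^q]\le C_q\,|t-s|^{2q/D},\qquad q>0\,.
\end{equation}

Given $H$, the value $W_t$ of the snake is a path of $\xi$ started at $x$, with duration $H_t$ and endpoint $\hW_t$. The paths $W_s$ and $W_t$ agree up to time $m(s,t)$ and then evolve independently. We write $\bbP_x$ for the law of $W$. Under $\bbP_x$, the excursions of $W$ form a Poisson process with characteristic measure $\bbN_x$.

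By (\ref{sde}) and (\ref{momH}), $\bbE_x|\hW_t-\hW_s|^q\le C_q|t-s|^{q/D}$ when $|t-s|\le1$. By Kolmogorov's criterion, we may take $\hW$ locally H\"older continuous with every exponent less than $1/D$. The same criterion, applied after rescaling an interval $I$ of length $|I|\le1$, gives
\begin{equation}\label{diam}
\bbE_x\big[(\diam\hW(I))^D\big]\le C\,|I|\,.
\end{equation}
H\"older continuity shows that, $\bbN_x$-a.e., $\cR=\supp\cM$ is compact and
\begin{equation}\label{holder}
\overline{\dim}_{\rm Box}(\cR)\le D\,,\qquad\lim_{r\to0}r^{-D-1}\cM(B(y,r))=\infty\quad\mbox{for every }y\in\cR\,.
\end{equation}

\medskip
\noi$\bullet$ {\it Laplace functionals.} For a bounded Borel function $f\ge0$ and a Borel set $A$, put
$$u_f(x)=\bbN_x\big(1-e^{-\langle\cM,f\rangle}\big)\qquad{\rm and}\qquad U_A(x)=\bbN_x(\cM(A)>0)=\lim_{\lambda\to\infty}u_{\lambda\un_A}(x)\,.$$
Note that $(\inf f)^{1/\gamma}\le u_f\le(\sup f)^{1/\gamma}$. By Theorem 4.2.1 of \cite{DLG}, $e^{-u_f(x)}$ is the Laplace functional of $\bM$ under $\bP_{\delta_x}$ when $k=1$. The standard equation for weighted occupation times (see \cite{Dyn,Li}) therefore gives
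$$u_f(x)+\bE_x\Big[\int_0^t(u_f^\gamma-f)(\xi_s)\,ds\Big]=\bE_x[u_f(\xi_t)]\,.$$
In particular $u_f$ is the $1$-potential of a bounded Borel function, so that $u_f(\xi_t)$ is right-continuous. Thus
\begin{equation}\label{mart}
u_f(\xi_t)-\int_0^t(u_f^\gamma-f)(\xi_s)\,ds\quad\mbox{is a right-continuous martingale.}
\end{equation}

\medskip
\noi$\bullet$ {\it Palm decomposition.} Under $\bP_x$, let $V$ be a subordinator with Laplace exponent $\gamma\lambda^{\gamma-1}$, independent of $(\xi,Y)$. Given these processes, let $\sum_j\delta_{(t_j,W^j)}$ be a Poisson point measure with intensity $dV_t\,\bbN_{\xi_t}(dW)$. Let $\cM_j$ and $\cR_j$ be the occupation measure and the range of $W^j$, and set
$$\cM^*_a=\sum_{t_j\le a}\cM_j\qquad{\rm and}\qquad S_a=\cM_a^*(\bR^d)\,.$$
Given $\xi$, the process $\cM^*$ has independent increments and
\begin{align}
\bE_x\big[e^{-\langle\cM^*_a,f\rangle}\,\big|\,\xi\big]&=\exp\Big(-\gamma\int_0^au_f(\xi_s)^{\gamma-1}ds\Big),\label{lapl}\\
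\bP_x\big(\cM_a^*(A)=0\,\big|\,\xi\big)&=\exp\Big(-\gamma\int_0^aU_A(\xi_s)^{\gamma-1}ds\Big).\label{void}
\end{align}
Let $(\cF_s)$ be the filtration generated by $(\xi,\cM^*)$. Given $\cF_s$, the pair $(\xi_{s+\cdot}\,,\cM^*_{s+\cdot}-\cM^*_s)$ is distributed as $(\xi,\cM^*)$ under $\bP_{\xi_s}$. The Palm formula states that, for measurable $F\ge0$,
\begin{equation}\label{palm}
\bbN_x\Big(\int_0^\sigma F(H_t,\hW_t,\cM)\,dt\Big)=\int_0^\infty\bE_x\big[F(a,\xi_a,\cM^*_a)\big]\,da\,.
\end{equation}
It is used for Brownian motion in \cite{Duq09,DD}. Let us check it in our setting. Take $f,h\ge0$ bounded with $\inf f>0$. By (\ref{mart}) and the Feynman--Kac formula,
$$\eps^{-1}(u_{f+\eps h}-u_f)(x)=\bE_x\Big[\int_0^\infty h(\xi_a)\,e^{-\int_0^aq_\eps(\xi_s)ds}\,da\Big],$$
where $q_\eps$ is the slope of $u\mapsto u^\gamma$ between $u_f$ and $u_{f+\eps h}$. As $\eps\to0$, $q_\eps$ decreases to $\gamma u_f^{\gamma-1}$, and we get (\ref{palm}) for $F=h(y)e^{-\langle\cM,f\rangle}$. Such functionals determine both sides when $F$ does not depend on its first variable. To include this variable, we apply the result to the diffusion $(t,\xi_t)$.

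By (\ref{lapl}), $S$ is a stable subordinator with Laplace exponent $\gamma\lambda^{2/D}$, independent of $\xi$. We shall use the classical estimates
\begin{equation}\label{stable}
\bP(S_t>z)\le C\,t\,z^{-2/D}\qquad{\rm and}\qquad-\log\bP(S_t\le z)\sim\sup_{\lambda>0}\big(\gamma t\lambda^{2/D}-\lambda z\big)\,.
\end{equation}
The equivalence holds as $tz^{-2/D}\to\infty$, by scaling and de Bruijn's Tauberian theorem (\cite{BGT}, Theorem 4.12.9).

\subsection{Estimates.}\label{estsec}

We start with a bound on the speed of $\xi$.

\begin{lemma}\label{speed}
Let $\Lambda_0>0$ and $\theta\in(0,1)$. There is a constant $C$ such that, for all $x$, all $r\le1$ and all time intervals $J$ of length at most $t$,
\begin{equation}\label{osc}
\bP_x\Big(\exists\,s<s'\mbox{ in }J:\ |\xi_{s'}-\xi_s|\ge r\ \mbox{ and }\sup_{[s,s']}\Lambda(\xi)\le\Lambda_0\Big)\le C\exp\Big(-\frac{\theta^2r^2}{2\Lambda_0t}\Big).
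\end{equation}
If $\tau$ is a random time such that $\bP_x(\tau\le t)$ is bounded by the right-hand side for all $t>0$, then
\begin{equation}\label{osclap}
\bE_x[e^{-q\tau}]\le\frac C{1-\theta^2}\exp\big(-\theta^2r\sqrt{2q/\Lambda_0}\,\big),\qquad q>0\,.
\end{equation}
\end{lemma}

\noi{\bf Proof:} choose finitely many unit vectors $e$ such that $\max_ee\cdot z\ge\theta|z|$ for all $z$. On the event in (\ref{osc}), one of the martingales $\int\un_{\{\Lambda(\xi)\le\Lambda_0\}}\,e\cdot\Sigma(\xi)\,dY$ increases by at least $\theta r-\|b\|_\infty t$ between two times of $J$. Each of them is a time-changed Brownian motion whose clock advances by at most $\Lambda_0t$ on $J$. By L\'evy's theorem on reflected Brownian motion, such an increase has probability at most $2\exp(-(\theta r-\|b\|_\infty t)_+^2/2\Lambda_0t)$. Since $(\theta r-\|b\|_\infty t)_+^2\ge\theta^2r^2-2\|b\|_\infty t$, we get (\ref{osc}).

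For (\ref{osclap}), write $\bE_x[e^{-q\tau}]=\int_0^\infty qe^{-qt}\bP_x(\tau\le t)\,dt$ and use $qt+r^2/(2\Lambda_0t)\ge r\sqrt{2q/\Lambda_0}$. \cqfd

The next lemma bounds the lower tail of the mass of a typical ball, with the right constant.

\begin{lemma}\label{tail}
Let $\Lambda_0,a_0>0$ and $\theta\in(0,1)$. Let $\Omega_{a,r}$ be the event that $\Lambda\le\Lambda_0$ on $B(\xi_a,r)$. There is a constant $C$ such that, for all $x$, $a\ge a_0$, $r\le e^{-3}$ and $t>0$,
$$\bP_x\Big(\Omega_{a,r}\,;\ \cM^*_a(B(\xi_a,r))\le\theta^Dt^{1-D}\,c_\gamma\Lambda_0^{-D/2}g(r)\Big)\le C\,(\log1/r)^{-t}.$$
\end{lemma}

\noi{\bf Proof:} fix $y\in\bR^d$ and $\lambda>0$. Put $u=u_{\lambda\un_{B(y,r)}}$, $q=\gamma\lambda^{2/D}$ and $w=\lambda^{1/\gamma}-u\ge0$. We have $\lambda-u^\gamma\ge(q/\gamma)w$. By (\ref{mart}), $e^{-qs/\gamma}w(\xi_s)$ is thus a bounded submartingale up to the exit time $T$ from $B(y,r)$, and
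$$w(z)\le\lambda^{1/\gamma}\,\bE_z[e^{-qT/\gamma}]\,.$$
If $|z-y|\le r':=r-Kq^{-1/2}$, then (\ref{osclap}), applied with $\Lambda_*$, bounds the expectation by $Ce^{-cK}$. We can therefore fix $K$, independently of $y$, $r$ and $\lambda$, such that
\begin{equation}\label{interior}
\gamma\,u(z)^{\gamma-1}\ge\theta q\qquad\mbox{whenever }|z-y|\le r'.
\end{equation}

Assume that $r'>0$. On $\Omega_{a,r}$, let $\tau=\inf\{s\in[0,a]:|\xi_{a-s}-\xi_a|\ge r'\}$, with $\inf\emptyset=\infty$. Off $\Omega_{a,r}$, let $\tau=\infty$. Then (\ref{osc}), with $r'$ in place of $r$, bounds the distribution function of $\tau$. We condition on $\xi$ and use (\ref{lapl}), (\ref{interior}) with $y=\xi_a$, and (\ref{osclap}):
$$\bE_x\big[\un_{\Omega_{a,r}}e^{-\lambda\cM_a^*(B(\xi_a,r))}\big]\le\bE_x[e^{-\theta q\tau}]+e^{-\theta qa_0}\le C\exp\big(-\theta^{5/2}r\sqrt{2q/\Lambda_0}\,\big).$$
If $r'\le0$, the final bound is trivial for a large $C$. As $\theta$ is arbitrary, it also holds with $\theta$ in place of $\theta^{5/2}$. Set $\rho=\theta r\sqrt{2\gamma/\Lambda_0}$. By Markov's inequality,
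$$\bP_x\big(\Omega_{a,r}\,;\,\cM_a^*(B(\xi_a,r))\le z\big)\le C\inf_{\lambda>0}e^{\lambda z-\rho\lambda^{1/D}}=C\exp\Big(-\Big(\frac{(D-1)^{D-1}\rho^D}{D^Dz}\Big)^{\frac1{D-1}}\Big).$$
For the value of $z$ in the statement, the last exponent is $-t\phi(r)$. \cqfd

To bound hitting probabilities we use a comparison principle, which needs no ellipticity, together with barriers of Keller--Osserman type \cite{Kel,Oss}. Since $\nu\gamma=\nu+2$, a direct computation gives a constant $C_1$ such that, for all $y$ and all $\rho\le1$, the function
\begin{equation}\label{barrier}
v_{y,\rho}(z)=C_1\,\rho^\nu\,(\rho^2-|z-y|^2)^{-\nu}
\end{equation}
satisfies $\cL v_{y,\rho}\le v_{y,\rho}^\gamma$ in $B(y,\rho)$.

\begin{lemma}\label{compar}
Let $O$ be a bounded open set on which $f$ vanishes. Let $v\ge0$ be of class $C^2$ near $\overline O$. If $\cL v\le v^\gamma$ in $O$ and $u_f\le v$ on $\partial O$, then $u_f\le v$ in $O$. Consequently,
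\begin{equation}\label{KO}
U_A(z)\le C_1\rho^{-\nu}\qquad\mbox{if }\rho\le1\mbox{ and }A\cap B(z,\rho)=\emptyset\,.
\end{equation}
\end{lemma}

\noi{\bf Proof:} put $w=u_f-v$ and suppose that $w(z)>\eta>0$ for some $z\in O$. Let $T=\inf\{t:w(\xi_t)\le\eta\}$, which is not larger than the exit time from $O$. Before $T$, we have $u_f^\gamma-\cL v\ge\eta^\gamma$ along the path. By (\ref{mart}),
$$\bE_z[w(\xi_{t\wedge T})]\ge w(z)+\eta^\gamma\,\bE_z[t\wedge T]\,.$$
As $w$ is bounded on $\overline O$, the time $T$ is a.s.\ finite. Right-continuity then gives $w(z)\le\bE_z[w(\xi_T)]\le\eta$, a contradiction. For (\ref{KO}), compare the bounded function $u_{\lambda\un_A}$ with $v_{z,\rho}$ in a ball slightly smaller than $B(z,\rho)$, and let $\lambda\to\infty$. \cqfd

We next introduce local coordinates on $G$. Fix $y_0\in G$ and $\eps\in(0,1/10)$. Set $m=\lfloor D\rfloor+1\ge5$ and $\ell=\Lambda(y_0)^{1/2}$, and fix $p\in(\nu,m-2)$. Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $Q(y_0)$ for its $m$ largest eigenvalues, in decreasing order, and let $E$ be their span. Let $\pi:\bR^d\to E$ be the orthogonal projection followed by the inverse of $\Sigma(y_0)|_E$. Then $\pi Q(y_0)\pi^T$ is the identity of $E$.

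In the spirit of Gilbarg and Serrin \cite{GS}, we consider powers of $\Gamma(z)=\rho^2+|\zeta|^2$, where $\zeta=\pi(z-y)$ and $\rho\ge0$. Wherever $\Gamma>0$,
$$\cL\,\Gamma^{-p/2}=\frac p2\,\Gamma^{-p/2-1}\Big(-{\rm tr}(\pi Q\pi^T)+(p+2)\frac{\zeta\cdot\pi Q\pi^T\zeta}\Gamma-2\,\zeta\cdot\pi b\Big).$$
Write $O_i=B(y_0,i\delta)$ for $i=1,2,3$. Since $p+2<m$ and $Q$ is continuous, we can fix $\delta<1/3$ so small that, for all $y,z\in O_3$, $\rho\ge0$ and $w\in E$,
\begin{equation}\label{chart}
\cL\,\Gamma^{-p/2}(z)\le-c\,\Gamma(z)^{-p/2-1},\quad|\Sigma(z)w-\Sigma(y_0)w|\le\eps|\Sigma(y_0)w|,\quad\Lambda(z)\le(1+\eps)\ell^2.
\end{equation}
In particular $O_3\subset G$. Let $\tau_3$ be the exit time from $O_3$. By It\^o's formula, for $y,z\in O_3$ and $\rho>0$,
\begin{equation}\label{green}
\bE_z\Big[\int_0^{\tau_3}\un_{\{|\pi(\xi_t-y)|\le\rho\}}\,dt\Big]\le C\rho^{p+2}\big(\rho^2+|\pi(z-y)|^2\big)^{-p/2}\le C\rho^2.
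\end{equation}

\begin{lemma}\label{null}
Let $A$ be a compact set with $\overline{\dim}_{\rm Box}(A)\le D$. For any $x$, the time spent by $\xi$ in $A\cap G$ is $\bP_x$-a.s.\ zero, and $\cM(A\cap G)=0$, $\bbN_x$-a.e.
\end{lemma}

\noi{\bf Proof:} the set $G$ is covered by countably many balls $O_3$ as above. By the Markov property at rational times, it is enough to consider the time spent in $A$ before $\tau_3$, starting from $z\in O_3$. Fix $\eta>0$. Since $p+2>D$, the set $\{y\in A\cap O_3:|\pi(y-z)|>\eta\}$ can be covered by $o(\rho^{-p-2})$ balls of radius $\rho$ centered in it. By (\ref{green}), the expected time spent in this set is zero. The expected time spent in the rest of $A$ is at most $C\eta^2$, and $\eta$ is arbitrary. The second assertion follows from (\ref{palm}). \cqfd

\section{Proof of the results.}\label{proofsec}

\subsection{Proof of Theorem \ref{density}.}

We write $\Theta^*_a=\Theta_{\cM_a^*}(\xi_a)$ and $F_a^*=F_{\cM_a^*}(\xi_a)$. By (\ref{palm}), it is enough to study $\Theta_a^*$ under $da\otimes\bP_x$. The lower bound comes first.

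\begin{lemma}\label{lower}
For any $a>0$, we $\bP_x$-a.s.\ have $\Theta_a^*\ge c_\gamma\Lambda(\xi_a)^{-D/2}$. Moreover, $\sup_{a\ge a_0}\bE_x[(F^*_a)^2]<\infty$ for any $a_0>0$.
\end{lemma}

\noi{\bf Proof:} on $\{\Lambda(\xi_a)<\Lambda_0\}$, the event $\Omega_{a,r}$ holds for all small $r$. We apply Lemma \ref{tail} with $r=\theta^n$ and $t=1/\theta$. The Borel--Cantelli lemma and monotonicity in $r$ show that $\Theta_a^*\ge\theta^{3D}c_\gamma\Lambda_0^{-D/2}$ a.s.\ on this event. The first assertion follows by taking $\theta$ and $\Lambda_0$ rational.

Next, apply Lemma \ref{tail} with $\Lambda_0=\Lambda_*$, $\theta=1/2$ and $r=e^{-n}$. Together with (\ref{doubling}), it gives
$$\bP_x(F_a^*>Ct^{D-1})\le C\sum_{n\ge3}n^{-t}\le C'2^{-t}$$
for $t\ge2$ and $a\ge a_0$. This proves the second assertion. \cqfd

For the upper bound, we fix $y_0\in G$ and $\eps\in(0,1/10)$, and we use the local coordinates of Section \ref{estsec}. By (\ref{chart}), we can choose $K_0$ such that $|\Sigma(z)w|>2(1+\ell)$ whenever $z\in O_3$, $w\in E$ and $|w|\ge K_0$. For $K\ge K_0\vee1$, put
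$$\bbW=\{w\in K_0(\bZ e_2+\dots+\bZ e_m):\ |w|\le K\}\,.$$
For $z\in O_2$, $w\in\bbW$ and $r>0$, define a point and a ball by
$$y(z,w,r)=z+r\,\Sigma(z)(e_1+w)\qquad{\rm and}\qquad\Delta(z,w,r)=B\big(y(z,w,r),(1-3\eps)\ell r\big).$$
Consider the event that one of these balls, placed near $\xi_s$, is still empty at time $s$:
$$A_{s,r}=\big\{\xi_s\in O_2\ \mbox{ and }\ \cM_s^*(\Delta(\xi_s,w,r))=0\mbox{ for some }w\in\bbW\big\}\in\cF_s\,.$$

\begin{lemma}\label{hole}
We can choose $K$ and $a_*,c_*\in(0,1)$ such that, for all $z\in O_1$, all $a_0\le a_*$ and all sufficiently small $r$,
$$\frac1{a_0}\int_0^{a_0}\bP_z(A_{s,r})\,ds\ge c_*\,.$$
\end{lemma}

\noi{\bf Proof:} let $\overline\bP$ be the product of $\bP_z$ and of the uniform law of $s$ on $(0,a_0]$. We assume that $r^2\le a_0$. We choose $a_*$ so small that, from any point of $O_1$, the path $\xi$ stays in $O_2$ up to time $a_*$ with probability at least $3/4$.

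\medskip
\noi$\bullet$ {\it Step I: a ball that the path avoids.} Let $T_0=0$ and let $T_{i+1}$ be the first time after $T_i$ at which $|\xi-\xi_{T_i}|=r$. By Lemma \ref{speed}, each $T_{i+1}-T_i$ exceeds $cr^2$ with conditional probability at least $1/2$. So the expected number of indices $i$ with $T_i\le a_0$ is at most $Ca_0r^{-2}$.

Suppose that $s<\tau_3$ and $\xi_s\in O_2$. Say that $w\in\bbW$ is blocked if $\xi([0,s])$ meets $B(y(\xi_s,w,r),\ell r)$. In this case, some $\xi_{T_i}$ with $T_i\le s$ lies within $(1+\ell)r$ of $y(\xi_s,w,r)$, hence within $CKr$ of $\xi_s$. By the choice of $K_0$, distinct vectors $w$ require distinct indices $i$. By the strong Markov property at $T_i$ and by (\ref{green}),
$$\frac1{a_0}\,\bE_z\Big[\int_0^{a_0\wedge\tau_3}\#\{i:\,T_i\le s,\ |\xi_{T_i}-\xi_s|\le CKr\}\,ds\Big]\le CK^2,$$
where the constants do not depend on $K$. On the other hand, $\#\bbW\ge cK^{m-1}$ and $m-1>2$. We fix $K$ so large that
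$$\overline\bP(s<\tau_3,\ \xi_s\in O_2,\mbox{ and every }w\in\bbW\mbox{ is blocked})\le1/4\,.$$

\medskip
\noi$\bullet$ {\it Step II: a hitting estimate.} Put $p'=p(\gamma-1)>2$. Let $y\in O_3$ and $\Delta=B(y,(1-3\eps)\ell r)$. By (\ref{KO}),
\begin{equation}\label{near}
U_\Delta(z')\le Cr^{-\nu}\qquad\mbox{if }|z'-y|\ge(1-2\eps)\ell r\,.
\end{equation}
Consider the function
$$v(z')=C\,r^{p-\nu}|\pi(z'-y)|^{-p}+v_{y_0,3\delta}(z')$$
on $\{z'\in O_3:|\pi(z'-y)|>\|\pi\|\ell r\}$. By (\ref{barrier}) and (\ref{chart}), it satisfies $\cL v\le v^\gamma$. It blows up at $\partial O_3$. If $C$ is large, (\ref{near}) shows that it dominates $U_\Delta$ on the rest of the boundary. By Lemma \ref{compar}, it dominates every $u_{\lambda\un_\Delta}$, and therefore $U_\Delta$. Combining this with (\ref{near}), we get
\begin{equation}\label{far}
U_\Delta(z')^{\gamma-1}\le C+Cr^{-2}\Big(1+\frac{|\pi(z'-y)|}r\Big)^{-p'}\qquad\mbox{if }z'\in O_2\mbox{ and }|z'-y|\ge\ell r\,.
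\end{equation}

\medskip
\noi$\bullet$ {\it Step III: conclusion.} Set
$$J_s=r^{-2}\int_0^s\Big(1+\frac{|\pi(\xi_t-\xi_s)|}r\Big)^{-p'}dt\,.$$
Fubini's theorem, the Markov property at time $t$ and (\ref{green}) give
$$\bE_z\Big[\int_0^{a_0\wedge\tau_3}J_s\,ds\Big]\le Ca_0\sum_{j\ge0}2^{(2-p')j}\le Ca_0\,.$$
So $\overline\bP(s<\tau_3,\ J_s>C_2)\le1/4$ for some constant $C_2$. With $\overline\bP$-probability at least $1/4$, the path $\xi([0,s])$ is thus contained in $O_2$, some $w$ is not blocked, and $J_s\le C_2$.

On this event, apply (\ref{far}) with $y=y(\xi_s,w,r)$, which belongs to $O_3$ for small $r$. Since $|y-\xi_s|\le Cr$, we obtain $\int_0^sU_\Delta(\xi_t)^{\gamma-1}dt\le C(1+C_2)$. The lemma follows from (\ref{void}). \cqfd

We now estimate the cost of sending $\xi$ to the center of such a ball while creating little mass. Put
$$\theta_\eps=\frac{D+(D-2)(1+\eps)^{-2/(D-2)}}{2(D-1)}<1\,.$$
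Fix $q\in(1,1/\theta_\eps)$, and set
$$r_n=\exp(-n^q)\,,\qquad\phi_n=\phi(r_n)=q\log n\,,\qquad h_n=r_n^2\,\phi_n^{-1/2}.$$

\begin{lemma}\label{force}
Write $h=h_n-h_{n+1}$. For all sufficiently large $n$, uniformly in $z\in O_2$ and $w\in\bbW$,
$$\bP_z\Big(|\xi_h-y(z,w,r_n)|\le\eps\ell r_n\ ;\ \cM_h^*(\Delta(z,w,r_n))\le(1+\eps)c_\gamma g(r_n)\Big)\ge\frac1n\,.$$
\end{lemma}

\noi{\bf Proof:} we write $r=r_n$, $y=y(z,w,r)$, $\Delta=\Delta(z,w,r)$ and
$$t=\frac{(D-1)\,r^2}{D\,\phi_n}=o(h)\,.$$
Let $f:[0,h]\to E$ be affine on $[0,h-t]$ and on $[h-t,h]$, with $f(0)=0$, $f(h-t)=rw$ and $f(h)=r(e_1+w)$. Its length is $O(r)$ and its energy is
$$\frac12\int_0^h|f'(s)|^2\,ds=\frac{r^2}{2t}+O(\phi_n^{1/2})=\Big(\frac D{2(D-1)}+o(1)\Big)\phi_n\,.$$
Let $\mathcal T$ be the event that $|\xi_s-z-\Sigma(z)f(s)|\le\eps\ell r$ for all $s\le h$. Let $\widetilde\bP$ be the Girsanov transform of $\bP_z$ under which $\widetilde Y=Y-f$ is a Brownian motion on $[0,h]$. We have
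$$\xi_s-z-\Sigma(z)f(s)=\int_0^s(\Sigma(\xi_u)-\Sigma(z))f'(u)\,du+\int_0^s\Sigma(\xi_u)\,d\widetilde Y_u+\int_0^sb(\xi_u)\,du\,.$$
As long as the left-hand side has norm at most $\eps\ell r$, we have $|\xi-z|\le Cr$. The first integral is then $o(r)$, by uniform continuity of $\Sigma$ on $O_3$. Since $h=o(r^2)$, the suprema of the other two integrals are $o(r)$ in $\widetilde\bP$-probability. Hence $\widetilde\bP(\mathcal T)\to1$. Under $\widetilde\bP$, the variable $\log(d\widetilde\bP/d\bP_z)$ is Gaussian, its mean is the energy of $f$, and its variance is $O(\phi_n)$. Therefore
\begin{equation}\label{cost1}
\bP_z(\mathcal T)\ge\exp\Big(-\Big(\frac D{2(D-1)}+o(1)\Big)\phi_n\Big).
\end{equation}

By (\ref{chart}) and orthogonality, $|\Sigma(z)(e_1+sw)|\ge(1-\eps)\ell$ for all real $s$. So on $\mathcal T$, the path stays at distance at least $(1-2\eps)\ell r$ from $y$ during $[0,h-t]$. By (\ref{near}) and (\ref{void}), we have on $\mathcal T$
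\begin{equation}\label{cost2}
\bP_z\big(\cM^*_{h-t}(\Delta)=0\,\big|\,\xi\big)\ge\exp(-Ch/r^2)=1-o(1)\,.
\end{equation}

Finally, $\lambda\mapsto\gamma t\lambda^{2/D}-\lambda c_\gamma g(r)$ is maximal at $\lambda=(2\gamma)^{-D/2}\big(D\phi_n/((D-1)r)\big)^D$, where its value is $\frac{D-2}{2(D-1)}\phi_n$. Multiplying $c_\gamma g(r)$ by $1+\eps$ multiplies this maximum by $(1+\eps)^{-2/(D-2)}$. By (\ref{stable}),
\begin{equation}\label{cost3}
\bP_z\big(S_h-S_{h-t}\le(1+\eps)c_\gamma g(r)\,\big|\,\xi\big)=\exp\Big(-\Big(\frac{(D-2)(1+\eps)^{-2/(D-2)}}{2(D-1)}+o(1)\Big)\phi_n\Big).
\end{equation}
Given $\xi$, the events in (\ref{cost2}) and (\ref{cost3}) are independent. Their intersection with $\mathcal T$ implies the event of the lemma, and it has probability at least $n^{-q\theta_\eps-o(1)}$. \cqfd

We complete the proof of Theorem \ref{density} in two steps. Set
$$\Xi=\big\{\xi_a\in O_3\ \mbox{ and }\ \Theta^*_a\le(1+2\eps)(1-5\eps)^{-D}c_\gamma\,\ell^{-D}\big\}.$$

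\noi$\bullet$ {\it Step I:} we claim that
\begin{equation}\label{positive}
\frac1{a_0}\int_0^{a_0}\bP_z(\Xi)\,da\ge c_*\,,\qquad z\in O_1,\quad a_0\le a_*\,.
\end{equation}
Fix $a$ and consider large $n$. On the event $A_n=A_{a-h_n,r_n}$, let $\Delta_n$ be the first empty ball for some fixed ordering of $\bbW$, and let $y_n$ be its center. Let $A'_n\in\cF_{a-h_{n+1}}$ be the event that $A_n$ holds and that
$$|\xi_{a-h_{n+1}}-y_n|\le\eps\ell r_n\qquad{\rm and}\qquad\cM^*_{a-h_{n+1}}(\Delta_n)\le(1+\eps)c_\gamma g(r_n)\,.$$
By Lemma \ref{force}, $\bP_z(A_n'\,|\,\cF_{a-h_n})\ge n^{-1}\un_{A_n}$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $A'_n$ occur, a.s.\ on $\{\sum n^{-1}\un_{A_n}=\infty\}$.

Next, $h_{n+1}/r_n^2\le\exp(-2n^{q-1})$ for large $n$. By Chebyshev's inequality, (\ref{stable}) and the Borel--Cantelli lemma, a.s.\ for all large $n$,
$$|\xi_a-\xi_{a-h_{n+1}}|\le\eps\ell r_n\qquad{\rm and}\qquad S_a-S_{a-h_{n+1}}\le\eps c_\gamma g(r_n)\,.$$
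If $A_n'$ also holds, then $B(\xi_a,(1-5\eps)\ell r_n)$ is contained in $\Delta_n$, and its $\cM_a^*$-mass is at most $(1+2\eps)c_\gamma g(r_n)$. Hence $\Xi$ holds a.s.\ on $\{\sum n^{-1}\un_{A_n}=\infty\}$.

Now let $a$ be uniform on $(0,a_0]$, and put $A_n=\emptyset$ if $a\le h_n$. By Lemma \ref{hole}, the lower limit of the probabilities of the $A_n$ is at least $c_*$. Apply Fatou's lemma to the bounded ratios $\sum_{2\le n\le j}n^{-1}\un_{A_n}/\sum_{2\le n\le j}n^{-1}$. It shows that $\sum n^{-1}\un_{A_n}=\infty$ with probability at least $c_*$, which gives (\ref{positive}).

\medskip
\noi$\bullet$ {\it Step II:} we show that $\Xi$ holds $da\otimes\bP_x$-a.e.\ on $\{\xi_a\in O_1\}$. Fix $s>0$. By (\ref{KO}), for each $\rho>0$ only finitely many $\cR_j$ with $t_j\le s$ leave $\overline B(\xi_{t_j},\rho)$. Thus
$$\supp\cM_s^*\subset\xi([0,s])\cup\bigcup_{t_j\le s}\cR_j\,.$$
This is a countable union of compact sets of upper box dimension at most $D$. By Lemma \ref{null} and the Markov property at $s$, a.s.\ $\xi_a\notin G\cap\supp\cM_s^*$ for almost all $a>s$. So, up to a negligible set, $\Xi$ is unchanged on $\{a>s\}$ when $\cM_a^*$ is replaced by $\cM_a^*-\cM_s^*$.

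Let $a$ be uniform on $(0,T]$, for an integer $T$, and independent of $(\xi,\cM^*)$. Let $s_j$ be the largest multiple of $2^{-j}$ that is smaller than $a$. Let $\cG_j$ be generated by $s_j$ and by $(\xi,\cM^*)$ stopped at $s_j$. These sigma fields increase. Since $\cM_a^*=\cM^*_{a-}$ a.s., the event $\Xi$ belongs to the completion of their limit.

Given $\cG_j$, the time $a-s_j$ is uniform on $(0,2^{-j}]$. By the Markov property and (\ref{positive}), the conditional probability of $\Xi$ given $\cG_j$ is at least $c_*$ on $\{\xi_{s_j}\in O_1\}$, as soon as $2^{-j}\le a_*$. This conditional probability converges a.s.\ to $\un_\Xi$. Hence $\Xi$ holds a.s.\ on $\{\xi_a\in O_1\}$.

\medskip
For each $\eps$, countably many balls $O_1$ cover $G$, and $\ell^2\ge\Lambda/(1+\eps)$ on each of them. Letting $\eps\to0$, we get $\Theta_a^*\le c_\gamma\Lambda(\xi_a)^{-D/2}$, $da\otimes\bP_x$-a.e.\ on $\{\xi_a\in G\}$. With Lemma \ref{lower} and (\ref{palm}), this proves Theorem \ref{density}. \cqfd

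\subsection{Proof of Theorem \ref{snake}.}

\noi$\bullet$ {\it Proof of (i).} By Lemma \ref{lower} and (\ref{palm}), $\bbN_x$-a.e.
$$\int_0^\sigma\un_{\{1/j\le H_t\le j\}}\,F_\cM(\hW_t)^2\,dt<\infty\qquad\mbox{for all }j\ge1\,.$$
Since $\hW_0=\hW_\sigma=x$ and $H>0$ on $(0,\sigma)$, the function $F_\cM^2$ is $\cM$-integrable outside any neighbourhood of $x$. We fix a snake for which this property, (\ref{holder}) and the conclusion of Theorem \ref{density} hold.

Lemma \ref{maximal} applies to $A\cap\cR$, for any compact set $A$ that does not contain $x$. It gives
\begin{equation}\label{upperP}
\cP_g(A\cap\cR)\le c_\gamma^{-1}\,\sup_A\Lambda^{D/2}\;\cM(A)\,.
\end{equation}
Since $\cP_g(\{x\})=0$, the Borel measure $\cP_g(\cdot\cap\cR)$ is finite. By inner regularity, (\ref{upperP}) then holds for all Borel sets. If $A\subset G$ is Borel, we remove from it an $\cM$-negligible set and apply Lemma \ref{vitali}. This gives
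$$\cP_g(A\cap\cR)\ge c_\gamma^{-1}\,\inf_A\Lambda^{D/2}\;\cM(A)\,.$$
We obtain (i) by partitioning $A$ into Borel sets on which $\Lambda$ has small oscillation.

\medskip
\noi$\bullet$ {\it Proof of (ii).} Since $\|\Sigma(y)-\Sigma(z)\|\le\|Q(y)-Q(z)\|^{1/2}$, the field $\Sigma$ is $\alpha$-H\"older continuous for some $\alpha\in(0,1/2]$. By excursion theory, it suffices to prove that, for any $T\ge1$,
\begin{equation}\label{flatgoal}
\cP_g^*\big(\hW([0,T])\setminus G\big)=0\qquad\bbP_x\mbox{-a.s.}
\end{equation}
As in the work of Le Gall and Taylor \cite{LT} on planar Brownian motion, the relevant scales are doubly exponential. Put $R_j=\exp(-(1+\alpha/5)^j)$. Let $\mathcal I_j$ be the set of intervals $[iR_j^D,(i+1)R_j^D]$, $i\ge0$, that meet $[0,T]$.

\begin{lemma}\label{flat}
$\bbP_x$-a.s., the following holds for all large $j$. If $I\in\mathcal I_j$ has left endpoint $s$ and if $\hW(I)\not\subset G$, then $\hW(I)$ lies within distance $R_{j+1}/2$ of an affine subspace through $\hW_s$ of dimension at most $D$.
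\end{lemma}

\noi{\bf Proof:} write $R=R_j$. For $t\in I$, set
$$\omega(s,t)=\inf_{v\in\bR^d}\Big(|\hW_t-\hW_s-\Sigma(\hW_s)v|+R^{\alpha/2}|v|\Big).$$
We first condition on $H$ and on the position $z=W_s(m(s,t))$, and we put $h=d_H(s,t)$. The points $\hW_t$ and $\hW_s$ are obtained by running $\xi$ from $z$ for times at most $h$. By (\ref{sde}) and the Burkholder--Davis--Gundy inequality, we can write
$$\hW_t=z+\Sigma(z)v_1+\rho_1\qquad{\rm and}\qquad\hW_s=z+\Sigma(z)v_2+\rho_2\,,$$
where, for every $q\ge2$, the conditional $L^q$ norms satisfy
$$\|v_i\|_q\le C_qh^{1/2},\qquad\|\rho_i\|_q\le C_q(h^{(1+\alpha)/2}+h),\qquad\|\Sigma(\hW_s)-\Sigma(z)\|_q\le C_qh^{\alpha/2}.$$
We take $v=v_1-v_2$ and integrate over $H$ with (\ref{momH}). This gives $\bbE_x[\omega(s,t)^q]\le C_qR^{(1+\alpha/2)q}$.

Let $t$ range over a grid of mesh $R^{4D}$ in each $I\in\mathcal I_j$. There are $O(R^{-4D})$ pairs $(I,t)$. Taking $q$ large and using the Borel--Cantelli lemma, we see that a.s., for large $j$, all these pairs satisfy $\omega(s,t)\le\frac12R^{1+\alpha/4}$. Now $\omega(s,t)$ is a $1$-Lipschitz function of $\hW_t$, and $\hW$ is H\"older continuous with every exponent less than $1/D$. So a.s., for large $j$, all $I\in\mathcal I_j$ and all $t\in I$,
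$$\omega(s,t)<R^{1+\alpha/4}\qquad{\rm and}\qquad\diam\hW(I)\le R^{3/4}.$$

Suppose that $y\in\hW(I)\setminus G$. For each $t\in I$, there is a vector $v$ with $|v|\le R^{1-\alpha/4}$ such that
$$|\hW_t-\hW_s-\Sigma(y)v|\le R^{1+\alpha/4}+CR^{3\alpha/4}R^{1-\alpha/4}.$$
For large $j$, the right-hand side is less than $\frac12R^{1+\alpha/5}=R_{j+1}/2$. The subspace $\hW_s+\Sigma(y)\bR^d$ has the required properties. \cqfd

Set $X_j=\sum_{I\in\mathcal I_j}(\diam\hW(I)+R_j)^D$. By (\ref{diam}), $\sup_j\bbE_x[X_j]<\infty$. Since $D\ge4$,
\begin{equation}\label{series}
\sum_jj^{1-D}X_j<\infty\qquad\bbP_x\mbox{-a.s.}
\end{equation}
Let $j_0$ be large and consider an $R_{j_0}$-packing of $\hW([0,T])\setminus G$. Fix $j\ge j_0$ and $I\in\mathcal I_j$, and look at the balls whose centers are in $\hW(I)$ and whose radii $r_i$ are in $(R_{j+1},R_j]$. If there is such a ball, Lemma \ref{flat} provides an affine subspace of dimension $d'\le D$. The traces of our balls on this subspace are disjoint. They contain $d'$-dimensional balls of radii $r_i/2$, and they lie in a $d'$-dimensional ball of radius $\rho=\diam\hW(I)+R_j$. Comparing volumes, we get
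$$\sum(r_i/2\rho)^D\le\sum(r_i/2\rho)^{d'}\le1\,.$$
Moreover $\phi(r_i)\ge j\log(1+\alpha/5)$. Summing over $I$ and $j$, we find that the whole packing satisfies
$$\sum g(r_i)\le C\sum_{j\ge j_0}j^{1-D}X_j\,.$$
Thus (\ref{flatgoal}) follows from (\ref{series}), and Theorem \ref{snake} is proved. \cqfd

\section{Proof of Theorem \ref{main}.}\label{mainsec}

We remove the variable branching rate by a time change. This is a classical device; see Dhersin and Serlet \cite{DS} for the Brownian snake. Let $\tau$ be the inverse of $t\mapsto\int_0^tk(\xi_s)\,ds$, and put $\xi'_t=\xi_{\tau_t}$. The processes $\xi'$ and $(s+\tau,\xi')$ are diffusions of the kind considered above, with generators $k^{-1}\cL$ and $k^{-1}(\partial_s+\cL)$. The diffusion matrix $Q/k$ of $\xi'$ defines the same set $G$ as $Q$, and its largest eigenvalue is $\Lambda/k$.

Let $f\ge0$ be bounded and Borel on $[0,\infty)\times\bR^d$, and assume that it vanishes for large times. Then (see \cite{Dyn,Li})
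$$\bE_\mu\Big[\exp\Big(-\int_0^\infty\langle Z_t,f(t,\cdot)\rangle\,dt\Big)\Big]=e^{-\langle\mu,u(0,\cdot)\rangle},$$
where $u$ is the unique bounded nonnegative solution of
$$u(s,x)=\bE_x\Big[\int_0^\infty(f-ku^\gamma)(s+t,\xi_t)\,dt\Big]=\bE_x\Big[\int_0^\infty\Big(\frac fk-u^\gamma\Big)(s+\tau_t,\xi'_t)\,dt\Big].$$
By (\ref{mart}), this solution is the function $u_{f/k}$ associated with the snake whose spatial motion is $(s+\tau,\xi')$. Let $\bbN'_{(s,x)}$ denote the excursion measures of this snake. On an extension of the probability space, we can therefore find a Poisson point measure $\sum_j\delta_{W^j}$ with intensity $\int\mu(dx)\,\bbN'_{(0,x)}$ such that $k(x)\,Z_t(dx)\,dt$ is the sum of the occupation measures of the $W^j$.

Let $\cM_j$ and $\cR_j$ be the occupation measure and the range of the $\bR^d$-valued component of $W^j$, which is a snake with spatial motion $\xi'$. By right-continuity of $Z$,
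$${\bf R}=\bigcup_{\eps>0}\supp\int_\eps^\infty Z_t\,dt\,.$$
Since $\tau_t\le t/\inf k$, only finitely many $W^j$ contribute to $\int_\eps^\infty Z_t\,dt$. Consequently,
\begin{equation}\label{connect}
k\cdot\bM=\sum_j\cM_j\,,\qquad{\bf R}\subset\bigcup_j\cR_j\,,\qquad\cM_j(\bR^d\setminus{\bf R})=0\ \mbox{ for all }j\,.
\end{equation}
Assertion (ii) now follows from Theorem \ref{snake} (ii).

To prove (i), put $\cR_j'=\cR_j\setminus\bigcup_{i\ne j}\cR_i$. By (\ref{holder}), Lemma \ref{null} and the Mecke formula for pairs of points, a.s.\ $\cM_j(G\cap\cR_i)=0$ for all $i\ne j$. So the restriction of $\cM_j$ to $G$ is carried by ${\bf R}\cap\cR_j'$. Let $A\subset G$ be Borel. The sets $\cR'_j$ are disjoint, so
$$\sum_j\cP_g(A\cap{\bf R}\cap\cR_j')\le\cP_g(A\cap{\bf R})\le\sum_j\cP_g(A\cap\cR_j)\,.$$
By Theorem \ref{snake} (i) and (\ref{connect}), both sums are equal to
$$c_\gamma^{-1}\sum_j\int_A(\Lambda/k)^{D/2}\,d\cM_j=c_\gamma^{-1}\int_A\Lambda^{D/2}\,k^{1-D/2}\,d\bM\,.$$
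Since $D/2-1=1/(\gamma-1)$ and $\Lambda>0$ on $G$, this proves (i). \cqfd

\section{Proof of Proposition \ref{counter}.}\label{countersec}

Here $D=4$ and $V_t=2t$. For $x\in\bR$, set
$$\chi_j(x)=\big(1-100j^2\,{\rm dist}(2^jx,\bZ)\big)_+\qquad{\rm and}\qquad\chi=\sum_{j\ge1}j^{-2}\chi_j\,.$$
The function $\chi$ is bounded and continuous. Its zero set has positive Lebesgue measure, because $\sum_j(50j^2)^{-1}<1$. We take $Q(x)={\rm diag}(1,1,1,1,\chi(x_1))$. Thus the first four coordinates of $\xi$ form a Brownian motion, and $d\xi^{(5)}=\chi(\xi^{(1)})^{1/2}\,dY^{(5)}$. We write $z^\circ$ for the first four coordinates of $z\in\bR^5$.

We have $G=\{x:\chi(x_1)>0\}$, so $\bbN_0(\cM(\bR^5\setminus G))>0$ by (\ref{palm}). It is enough to prove that
\begin{equation}\label{finite}
\Theta_a^*<\infty\quad\bP_0\mbox{-a.s., for every }a>0\,.
\end{equation}
Indeed, with positive probability one of the measures $\cM_j$ in (\ref{connect}) charges ${\bf R}\setminus G$. By (\ref{finite}) and (\ref{palm}), its lower density is finite almost everywhere. Lemma \ref{vitali} then gives $\cP_g({\bf R}\setminus G)>0$.

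Put $r_n=e^{-n^2}$, $R_n=n^{15}r_n$ and $a_n=a-R_n^2$, so that $\phi(r_n)=2\log n$. For large $n$, we treat separately the mass created during $[0,a_n]$, $(a_n,a_{n+1}]$ and $(a_{n+1},a]$.

\medskip
\noi$\bullet$ {\it Step I: the interval $[0,a_n]$.} Let $I_n=\int_{a_n}^a\chi(\xi^{(1)}_s)\,ds$. Let $j$ be the least integer with $2^{-j}\le n^{-3}R_n$; it is of order $n^2$. Split $[a_n,a]$ into $n^6$ equal pieces, whose length is at least $4^{-j}$. In each piece, with conditional probability at least $cj^{-2}$, the process $\xi^{(1)}$ is in $\{\chi_j\ge3/4\}$ at the midpoint and then remains in $\{\chi_j\ge1/2\}$ for a time $(400j^22^j)^{-2}$. If this happens once, then $I_n\ge cj^{-6}4^{-j}\ge n^{-20}R_n^2$. Therefore
$$\bP_0(I_n<n^{-20}R_n^2)\le(1-cn^{-4})^{n^6}\le e^{-cn^2}.$$
Given $\cF_{a_n}$ and $\xi^\circ$, the variable $\xi_a^{(5)}$ is Gaussian with variance $I_n$. Using this and the first moment formula contained in (\ref{palm}), we get
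\begin{align*}
\bE_0\big[\cM^*_{a_n}(B(\xi_a,r_n))\,;\,I_n\ge n^{-20}R_n^2\big]&\le Cn^{-5}\,\bE_0\big[\cM_{a_n}^*(\{z:|z^\circ-\xi_a^\circ|<r_n\})\big]\\
&\le Cn^{-5}\int_{R_n^2}^adt\int_0^\infty\frac{r_n^4\,du}{(t+u)^2}\ \le\ Cn^{-3}r_n^4\,.
\end{align*}
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $\cM_{a_n}^*(B(\xi_a,r_n))\le g(r_n)$ for all large $n$.

\medskip
\noi$\bullet$ {\it Step II: the interval $(a_n,a_{n+1}]$.} Consider the events
$$A_n=\Big\{(\cM^*_{a_{n+1}}-\cM^*_{a_n})\big(\{z:|z^\circ-\xi^\circ_{a_{n+1}}|<r_n\}\big)\le10^5g(r_n)\Big\}.$$
They only involve the first four coordinates. By the Markov property and translation invariance, they are independent. Write $r=r_n$ and $T=a_{n+1}-a_n\le R_n^2$. By (\ref{lapl}) and time reversal, $A_n$ has the same probability as $\{\cM_T^*(B(0,r))\le10^5g(r)\}$ in the model where $\xi$ is a four-dimensional Brownian motion started at $0$. We work in this model for the rest of the step.

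Let $t=100r^2/\phi(r)$. Then $\bP_0(|\xi_t|\ge3r)\ge e^{-\phi(r)/20}$. By (\ref{stable}), the independent event $\{S_t\le10^5g(r)\}$ has probability $e^{-(1/10+o(1))\phi(r)}$. From a point of norm at least $3r$, the path avoids $B(0,2r)$ with probability at least $5/9$. The four-dimensional hitting estimate of \cite{DIP} states that
$$U_{B(0,r)}(z)\le\frac C{|z|^2\log(|z|/r)}\,,\qquad|z|\ge2r\,.$$
Integrating against the Green function, we obtain, uniformly in $z$,
$$\bE_z\Big[\int_0^TU_{B(0,r)}(\xi_s)\un_{\{|\xi_s|\ge2r\}}\,ds\Big]\le C+C\int_{2r}^{R_n}\frac{d\rho}{\rho\log(\rho/r)}=o(\phi(r))\,.$$
By Markov's inequality and (\ref{void}), on $\{|\xi_t|\ge3r\}$ the conditional probability given $\cF_t$ that $\cM^*_T-\cM^*_t$ does not charge $B(0,r)$ is at least $e^{-o(\phi(r))}$. So $A_n$ has probability at least $e^{-\phi(r_n)/4}=n^{-1/2}$ for large $n$. Hence a.s.\ infinitely many $A_n$ occur.

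\medskip
\noi$\bullet$ {\it Step III: the interval $(a_{n+1},a]$.} The ratio $R_{n+1}/r_n$ decreases exponentially fast. By Chebyshev's inequality and (\ref{stable}), a.s.\ for all large $n$,
$$|\xi_a-\xi_{a_{n+1}}|\le r_n/2\qquad{\rm and}\qquad S_a-S_{a_{n+1}}\le g(r_n)\,.$$
Together, the three steps show that a.s.\ $\cM_a^*(B(\xi_a,r_n/2))\le(10^5+2)\,g(r_n)$ for infinitely many $n$. This proves (\ref{finite}) and the proposition. \cqfd

\end{document}
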